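\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\title{\bf Nonexistence of Conservative Solutions to the\\ Variational Wave System of Nematic Liquid Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plane waves in a nematic director field obey a system of variational wave equations, which is known to have global conservative solutions when the splay and twist constants are equal. We prove that this existence theorem fails whenever the three Oseen--Frank constants are distinct. There are Lipschitz initial data of arbitrarily small energy for which no global weak solution conserves energy and momentum locally, even if energy is allowed to concentrate at the critical points of the wave speeds. For other data of finite energy, no such solution exists on any time interval. The proof follows an arbitrary conservative solution along its characteristics. It shows that an atom of energy, formed where the director is parallel to the direction of propagation, would be converted into a concentrated twist wave, and that such a wave can never spread out.
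\end{abstract}

\section{Introduction}

We study the Cauchy problem for a director field $\bn=\bn(t,x)\in S^2$, depending only on the first space coordinate, with Lagrangian
\[
\mathcal L=\tfrac12|\bn_t|^2-\tfrac12\Big(\alpha(\operatorname{div}\bn)^2+\beta(\bn\cdot\operatorname{curl}\bn)^2+\gamma|\bn\times\operatorname{curl}\bn|^2\Big).
\]
Here $\alpha,\beta,\gamma>0$ are the splay, twist and bend constants. We rescale $x$ so that $\gamma=1$, and write
\begin{gather*}
\bn=(\cos\vp,\ \sin\vp\cos\psi,\ \sin\vp\sin\psi),\qquad A\doteq\alpha-1,\qquad B\doteq\beta-1,\\
a(\vp)\doteq(1+A\sin^2\vp)^{1/2},\qquad b(\vp)\doteq(1+B\sin^2\vp)^{1/2}.
\end{gather*}
Away from the poles $\pm\be=(\pm1,0,0)$, the Euler--Lagrange equations are \cite{AH}
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\vp_{tt}-(a^2\vp_x)_x=-aa'\vp_x^2-bb'\sin^2\!\vp\,\psi_x^2+\sin\vp\cos\vp\,(\psi_t^2-b^2\psi_x^2),\\
&(\sin^2\!\vp\,\psi_t)_t-(b^2\sin^2\!\vp\,\psi_x)_x=0.
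\end{aligned}\right.
\end{equation}
Near the poles one uses the coordinate $v\doteq n_2+in_3=\sin\vp\,e^{i\psi}$ instead. We prescribe initial data of finite energy,
\begin{equation}\label{data}
\bn(0,\cdot)=\bn^0,\qquad \bn_t(0,\cdot)=\bn^1,\qquad\quad \bn^0_x,\ \bn^1\in L^2(\R),\qquad \bn^0\cdot\bn^1=0.
\end{equation}
A \emph{weak solution} is a continuous map $\bn$ with $\bn_t,\bn_x\in L^\infty_tL^2_x$ which satisfies the Euler--Lagrange equations and (\ref{data}) in integral form, in every chart of $S^2$. Such a map is H\"older continuous in $(t,x)$ with exponent $1/2$.

For constant $\psi$, the system reduces to the variational wave equation $\vp_{tt}-a(a\vp_x)_x=0$ studied in \cite{HS}, whose solutions can develop unbounded gradients \cite{GHZ}. Global conservative solutions of this equation were constructed by Bressan and Zheng \cite{BZ}, see also \cite{HR}. Their uniqueness is due to Bressan, Chen and Zhang \cite{BCZ}. For a director with two degrees of freedom, the existence results of Zhang and Zheng \cite{ZZ10,ZZ12} and of Chen, Zhang and Zheng \cite{CZZ} give the following picture.

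\begin{theorem}\label{known}
Let $\alpha=\beta$. Then the Cauchy problem has a global weak solution for data of finite energy. Its energy density is the absolutely continuous part of a positive measure of constant total mass. For a.e.\ time, the singular part of this measure is carried by the set where $\bn$ is a critical point of the wave speed.
\end{theorem}

Uniqueness and a Lipschitz metric for these solutions were obtained in \cite{CCD,CCS}. These works use two families of characteristics as coordinate lines, which requires $a=b$. Real materials typically have $\beta<\alpha<\gamma$. There are then four families, and, as observed by Al\`\i\ and Hunter \cite{AH}, strict hyperbolicity is lost at the poles. We ask whether Theorem~\ref{known} remains true in this case.

To formulate the question, introduce the amplitudes of the splay and twist waves,
\[
p_\pm\doteq\frac{\sqrt a}{2}\Big(\vp_x\mp\frac{\vp_t}{a}\Big),\qquad
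q_\pm\doteq\frac{\sqrt b\,\sin\vp}{2}\Big(\psi_x\mp\frac{\psi_t}{b}\Big).
\]
They are set equal to zero where $\bn=\pm\be$, since $\nabla\bn=0$ a.e.\ on this set. We write
\[
(w_1,\dots,w_4)\doteq(p_+,q_+,p_-,q_-),\qquad(\lambda_1,\dots,\lambda_4)\doteq(a,b,-a,-b),\qquad D_\lambda\doteq\partial_t+\lambda\partial_x .
\]
The energy density is $\sum_i|\lambda_i|w_i^2$ and the momentum density is $-\bn_t\cdot\bn_x=\sum_i\sgn(\lambda_i)w_i^2$. For smooth solutions both are conserved. Their fluxes are obtained by multiplying the $i$-th term by $\lambda_i$.

\medskip\noindent{\bf Definition 1.} A weak solution on $[0,T[\,\times\R$ is \emph{conservative} if there are measurable families of nonnegative measures $\nu_1^t,\dots,\nu_4^t$, of uniformly bounded mass, with the following properties.
\begin{itemize}
\item[(i)] For a.e.\ $t$, each $\nu_i^t$ is concentrated on the set where $\sin\vp\cos\vp=0$.
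\item[(ii)] The measures $\mu_i^t\doteq w_i^2\,dx+\nu_i^t$ conserve energy and momentum. That is, for $\kappa(\lambda)=|\lambda|$ and for $\kappa(\lambda)=\sgn\lambda$, and for all $\zeta\in C^1_c([0,T[\,\times\R)$,
\begin{equation}\label{cons}
\sum_i\iint\kappa(\lambda_i)\,D_{\lambda_i}\zeta\;d\mu_i^t\,dt+\sum_i\int\kappa(\lambda_i)\,w_i^2\,\zeta\,\Big|_{t=0}dx=0,
\end{equation}
where the last integral is computed from the initial data.
\end{itemize}

\noindent{\bf Remark 1.} The set in (i) is the critical set of the wave speeds. Concentrated energy can remain there for a whole interval of time, already in the scalar case \cite{BZ,HR}, so the measures $\nu^t_i$ have to be allowed. The momentum law prevents this energy from reversing its direction at will. We impose no balance law on the individual families and no integrability beyond finite energy.

\medskip
Since the speeds are merely H\"older continuous, we cannot assume that a conservative solution has unique characteristics, or that it arises from any particular construction. We use the two ideas by which this difficulty was handled in \cite{BCZ}.
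\begin{itemize}
\item Characteristics are studied together with the energy lying between them. Here this shows that a concentrated splay wave must open up at a definite rate.
\item Waves of different families cross transversally. This bounds their total interaction, and leads to Lipschitz estimates for characteristics. Here it shows that a thin twist wave stays thin and keeps its energy. The estimate must be uniform near the pole, where the angle of crossing tends to zero.
\end{itemize}
Near a pole, a small backward wave can rotate $v$ abruptly by a right angle, which turns splay into twist. We let an atom of energy form at the pole, and expose it to infinitely many such rotations, accumulating at the moment when it should be released. The outcome is a negative answer to the above question.

\begin{theorem}\label{main}
Let $\alpha,\beta,\gamma$ be pairwise distinct, and let $\ve>0$. There exist initial data of energy less than $\ve$, with $\bn^0$ Lipschitz continuous and $\bn^1$ bounded, equal to $(\be,0)$ outside an interval of length $\ve$, for which there is no conservative solution on $[0,\ve[\,\times\R$.
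\end{theorem}

\begin{theorem}\label{dense}
Let $\alpha,\beta,\gamma$ be pairwise distinct. Consider any data (\ref{data}) such that $\bn^0$ takes one of the values $\pm\be$. These data can be approximated, uniformly for $\bn^0$ and in $L^2$ for $(\bn^0_x,\bn^1)$, by data which have no conservative solution on $[0,T[\,\times\R$ for any $T>0$.
\end{theorem}

The theorems do not exclude weak solutions that lose energy, and they leave open the case of $C^\infty$ data. Besides the ideas of \cite{BCZ}, the proof uses the semilinear system of \cite{BZ} to produce the atom, the renormalization theory of \cite{DL}, the relative energy method \cite{D79}, and an argument from \cite{D11} on the flux across a characteristic.

Section 2 collects the equations satisfied by weak solutions. In Section 3 we construct the data and show that every conservative solution forms an atom. Section 4 describes the solution near this atom, and Section 5 deals with twist characteristics. Theorems \ref{main} and \ref{dense} are proved in Section 6.

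\section{Basic equations}

From now on $A\neq B$ and $A,B\ne0$. Primes on $a,b$ denote derivatives with respect to $\vp$. Away from the poles, (\ref{sys}) gives
\begin{align}
\partial_tp_++\partial_x(ap_+)&=\frac1{2\sqrt a}\Big[a'(p_+^2+p_-^2)+b'(q_++q_-)^2+4b\cot\vp\;q_+q_-\Big],\label{peq}\\
\partial_tq_++\partial_x(bq_+)&=k\,q_-,\qquad k\doteq\Big(\cot\vp+\frac{b'}{2b}\Big)\frac{(a-b)p_--(a+b)p_+}{\sqrt a}.\label{qeq}
\end{align}
The equations for $p_-,q_-$ follow by reversing time. All four have the form
\begin{equation}\label{weq}
\partial_tw_i+\partial_x(\lambda_iw_i)=Q_i(\vp,w),
\end{equation}
with $Q_i$ quadratic in $w$. They hold for weak solutions, because test functions may be multiplied by smooth functions of $\bn\in H^1_{loc}\cap L^\infty$.

In the chart $v$ near $\be$, the Lagrangian is $\frac12(|v_t|^2-|v_x|^2)$ plus a quadratic form in $\nabla v=(v_t,v_x)$, whose coefficients vanish to second order at $v=0$. With $P\doteq\partial\mathcal L/\partial v_t$, the equations become
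\begin{equation}\label{veq}
\begin{gathered}
v_t=P+H_0,\qquad P_t=v_{xx}+\partial_xH_1+H_2,\\
|H_0|+|H_1|\le C|v|^2|\nabla v|,\qquad|H_2|\le C|v||\nabla v|^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{transport}
Let $\lambda$ be continuous, let $\lambda_x,f\in L^\infty_tL^2_x$, and assume that $f_t+(\lambda f)_x=\sigma$ in an open set.
\begin{itemize}
\item[(i)] If $\sigma=\sigma^t\,dt$ is a finite measure, then $|f|_t+(\lambda|f|)_x\le|\sigma|$.
\item[(ii)] If $\sigma\in L^1$ and $F\in C^1$ has bounded derivative, then
\[F(f)_t+(\lambda F(f))_x=F'(f)\sigma-\lambda_x\big(fF'(f)-F(f)\big).\]
\item[(iii)] If $\sigma\in L^1$ and $\Gamma$ is the region between two ordered solutions of $\dot x=\lambda(t,x)$, then $(\one_\Gamma f)_t+(\lambda\one_\Gamma f)_x=\one_\Gamma\sigma$.
\end{itemize}
\end{lemma}

\pf Let a superscript $\ve$ denote mollification in $x$. By \cite[Lemma II.1]{DL}, under our assumptions $(\lambda f^\ve)_x-(\lambda f)^\ve_x\to0$ in $L^1_{loc}$. The chain rule for $f^\ve$ then yields (i) and (ii).

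For (iii), let $\dot x(t)=\lambda(t,x(t))$, and multiply $f$ by a function that rises linearly from $0$ to $1$ on $J_\ve\doteq[x(t),x(t)+\ve]$. At time $t$, the additional source has $L^1$ norm at most
\[
\frac1\ve\int_{J_\ve}|\lambda-\dot x(t)|\,|f|\,dx\le\|\lambda_x\|_{L^2(J_\ve)}\|f\|_{L^2(J_\ve)}.
\]
This is bounded, and tends to zero for a.e.\ $t$. \qed

\section{Formation of an atom of energy}

We shift the initial time to $t=-T$, so that the atom will appear at the origin. Set
\[
y\doteq x-t,\qquad s\doteq\frac{x+t}2=t+\frac y2,\qquad \Delta\doteq\{-T\le t<0,\ \ 2t<x<-t\}.
\]

\begin{lemma}\label{planar}
For $\varrho>0$ small, and then $T>0$ small, there is a locally Lipschitz weak solution $\bar\bn=(\cos\bar\vp,\sin\bar\vp,0)$ on $\{-T\le t<0,\ x\ge2t\}$ with the following properties.
\begin{itemize}
\item[(i)] $\bar\vp=0$ for $s\ge0$, and $0<\bar\vp\le C\varrho$ in $\Delta$. At each time the energy is at most $C\varrho$.
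\item[(ii)] In $\Delta$ the solution is piecewise smooth. Its gradient can jump only across two forward characteristics.
\item[(iii)] As $t\uparrow0$, the interval between these characteristics shrinks to the origin, while the integral of $\bar p_+^2$ over it stays bounded away from zero.
\end{itemize}
\end{lemma}

\pf {\bf 1.} We use the semilinear system of \cite{BZ}:
\begin{gather*}
\xi_Y=\frac{a'}{8a^2}(\cos\zeta-\cos\xi)g,\qquad \zeta_X=\frac{a'}{8a^2}(\cos\xi-\cos\zeta)f,\qquad f_Y=-g_X=\frac{a'}{8a^2}(\sin\zeta-\sin\xi)fg,\\
\vp_X=\frac{f\sin\xi}{4a},\qquad\vp_Y=\frac{g\sin\zeta}{4a},\qquad x_X=at_X=\frac{(1+\cos\xi)f}4,\qquad -x_Y=at_Y=\frac{(1+\cos\zeta)g}4 .
\end{gather*}
As shown there, the equations in the second line are compatible. Wherever $(X,Y)\mapsto(t,x)$ is a local diffeomorphism, a smooth solution of this system solves $\vp_{tt}=a(a\vp_x)_x$, with $\vp_t+a\vp_x=\tan(\xi/2)$ and $\vp_t-a\vp_x=\tan(\zeta/2)$.

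On the rectangle $[-\varrho,0]\times[-\varrho,2\varrho]$ we solve the Goursat problem with data
\[
\xi=-\frac\pi2,\quad f=1\quad\hbox{on }Y=0,\qquad\qquad \vp=0,\quad g=1,\quad\zeta=\pi\one_{[0,\varrho]}(Y)\quad\hbox{on }X=0,
\]
and $(t,x)(0,0)=(0,0)$. For small $\varrho$, the contraction principle gives a smooth solution on each of the three closed bands separated by $Y=0$ and $Y=\varrho$. The functions $\vp,t,x,\xi,f$ are continuous across these lines, and $\xi,\zeta,f,g$ stay within $C\varrho$ of their data.

\step2 For $X<0$, the angle $\vp$ is positive and comparable to $|X|$. Hence $a'(\vp)$ has the sign of $A$. In the middle band $\cos\xi-\cos\zeta$ is close to $1$, so that $\zeta\neq\pi$ when $X<0$. Therefore $t_X,t_Y,x_X>0>x_Y$ for $X<0$, in all three bands. These signs show that $(X,Y)\mapsto(t,x)$ is one-to-one for $X<0$, and that only the segment $\{0\}\times[0,\varrho]$ is mapped to the origin.

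For $-T\le\tau<0$, the level curve $\{t=\tau\}$ starts at $(0,2\tau)$, where $x=-\tau$. It continues, with $x$ decreasing, until it reaches $X=-\varrho$ or $Y=2\varrho$. The images of these two sides are at positive distance from the origin. For small $T$, the image of the rectangle thus covers $\overline\Delta$. This defines $\bar\vp$, which we extend by zero to $s\ge0$. It is continuous, and its gradient jumps only across characteristics, so it is a weak solution.

\step3 Along a level curve, $dx=2x_X\,dX=2x_Y\,dY$. Hence
\[
\tan^2(\xi/2)\,|dx|=\tfrac12(1-\cos\xi)f\,|dX|,\qquad\tan^2(\zeta/2)\,|dx|=\tfrac12(1-\cos\zeta)g\,|dY|.
\]
This gives the energy bound. The level curve $\{t=\tau\}$ crosses the middle band at points where $X=O(|\tau|)$ and $x/\tau$ is close to $1$. The second identity then gives (iii). \qed

Next we define the backward wave that will meet the atom. Fix $r_1>0$ small, and set $r_{m+1}\doteq r_m^8$ and $\Phi_m\doteq r_m^4$. On $]0,r_1]$ consider the continuous nondecreasing function
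\[
\Phi(t)\doteq\begin{cases}\Phi_m\,(t/r_m^4)^7&\hbox{if } r_{m+1}\le t\le r_m^4,\\ \Phi_m&\hbox{if } r_m^4\le t\le r_m.\end{cases}
\]
We call $[r_m/2,\ r_m/2+r_m^3]$ the \emph{$m$-th turn}. Let $\Psi$ be a continuous function which increases linearly by $\pi/2$ on each turn and is constant between turns. Define
\[
G(t)\doteq\Phi(t)e^{i\Psi(t)}\quad\hbox{for }0<t\le r_1,\qquad G(t)\doteq0\quad\hbox{for }t\le0 .
\]
Then
\begin{equation}\label{Phi}
\Phi(t)\le t,\qquad 0\le\Phi'(t)\le7\Phi(t)/t,\qquad|G'|\le7 .
\end{equation}
In particular, $\Phi$ takes comparable values at comparable times.

At time $t=-T$ we prescribe
\begin{equation}\label{ourdata}
(\bn,\bn_t)=(\bar\bn,\bar\bn_t)\ \ \hbox{on }[-2T,T],\qquad\quad v=G(s),\ \ P=v_x\ \ \hbox{on }[T,T+2r_1].
\end{equation}
Elsewhere the data are arbitrary, with finite energy. \emph{Until the contradiction is reached in Section 6, we assume that $\bn$ is a conservative solution with these data, defined up to some positive time.} Constants $C,c>0$ may depend on this solution.

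\begin{lemma}\label{unique}
One has $\bn=\bar\bn$ in $\Delta$.
\end{lemma}

\pf {\bf 1.} By Lemma \ref{planar}(i), $\bar\vp^2\le C|x+t|$, so the speeds of $\bar\bn$ satisfy $|\bar\lambda_i|\le1+C|x+t|$. For $\Lambda$ large and $\delta>0$ small, consider
\[
x_1(t)\doteq2t+\delta,\qquad x_2(t)\doteq-t-\delta e^{\Lambda(t+T)}.
\]
Let $\Delta_\delta$ be the region between these curves, for the times when $x_2-x_1\ge\delta$. The sets $\Delta_\delta$ are compact, and their union is $\Delta$. Their lateral sides move inward strictly faster than all the speeds of $\bar\bn$.

Fix $\delta$. As long as $\bn$ is uniformly close to $\bar\bn$ on $\Delta_\delta$, the sides also move faster than the speeds of $\bn$. Moreover, $\vp$ stays in a compact subset of $]0,\pi/2[$, and the measures $\nu_i^t$ vanish. By continuity, it suffices to prove $\bn=\bar\bn$ on such an initial interval of time.

\step2 Put $z\doteq w-\bar w$ and $f\doteq|\vp-\bar\vp|+\sum_i|z_i|$. From (\ref{weq}),
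\[
\partial_tz_i+\partial_x(\lambda_iz_i)=Q_i(\vp,w)-Q_i(\bar\vp,\bar w)-\partial_x\big((\lambda_i-\bar\lambda_i)\bar w_i\big),
\]
and this remains true if both sides are extended by zero to $t<-T$. On $\Delta_\delta$, the functions $\bar w_i(t,\cdot)$ are uniformly bounded and have uniformly bounded variation. Also $|\nabla(\vp-\bar\vp)|\le Cf$, and hence $\sup_x|\vp-\bar\vp|\le C\int_{x_1}^{x_2} f\,dx$. At time $t$ the right hand side is thus a measure of mass at most $CN(t)$, where
\[
N(t)\doteq\int_{x_1(t)}^{x_2(t)}(f+|z|^2)\,dx .
\]
Let $\chi\doteq\min\{1,\ j(x-x_1)_+,\ j(x_2-x)_+\}$, with $j$ large. Then $D_\lambda\chi\le-c|\nabla\chi|$ for $\lambda=0$ and for $\lambda=\lambda_i$. Lemma \ref{transport}(i) gives, for a.e.\ $t$,
\begin{equation}\label{L1}
\int\chi f\,dx+c\int_{-T}^t\!\int|\nabla\chi|f\le C\int_{-T}^tN .
\end{equation}

\step3 Test the energy laws of $\bn$ and $\bar\bn$ with $\chi$ and subtract. Write $w_i^2-\bar w_i^2=z_i^2+2\bar w_iz_i$, and discard the terms $|\lambda_i|z_i^2D_{\lambda_i}\chi\le0$. This yields
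\[
\int\chi|z|^2\,dx\le C\int\chi f\,dx+C\int_{-T}^t\!\int|\nabla\chi|f .
\]
Combining with (\ref{L1}) and letting $j\to\infty$, we find $N(t)\le C\int_{-T}^tN$. Hence $N=0$. Thus $\vp=\bar\vp$ and $\nabla\psi=0$, which proves the lemma. \qed

\section{Estimates near the atom}

The symbol $D_\lambda$ keeps its meaning in the variables $(t,x)$, but we describe positions by $y=x-t$. For small $r>0$ set
\[
\eta(r)\doteq r+\sum_i\int_{-T}^{3r}\mu_i^t\big(\{x;\ 0<s\le3r\}\big)\,dt .
\]
These sets decrease to the empty set, so $\eta(r)\to0$ as $r\to0$.

\begin{lemma}\label{profile}
For small $r$, on the set $\{t\ge-T,\ y\ge0,\ 0\le s\le r\}$ one has $|v-G(s)|\le C\eta(r)^{1/4}\Phi(r)$.
\end{lemma}

\pf By Lemma \ref{unique}, $\bn=\be$ on $\{s=0,\ t\le0\}$. For small $r$, the chart $v$ can thus be used on the given set. Call $M$ the maximum of $|v|$ there.

Consider the triangle $\mathcal T\doteq\{t\ge-T,\ y\ge0,\ s\le r\}$ and the function $\tilde v\doteq v\one_{\{s>0\}}$. For $t<0$ we have $\tilde v=v-\bar v$. Hence, inside $\mathcal T$, it solves (\ref{veq}) with $P$ and the $H_j$ multiplied by $\one_{\{s>0\}}$. By (\ref{ourdata}) and d'Alembert's formula, a.e.\ in $\mathcal T$ the difference $\tilde v-G(s)$ is the sum of three terms. Two are integrals of $\frac12(H_0\pm H_1)\one_{\{s>0\}}$ along the sides of the backward light cone. The third is the integral of $\frac12H_2\one_{\{s>0\}}$ over this cone.

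Average this formula over a horizontal segment of length $\ell$ in $\mathcal T$. With $\eta=\eta(r)$, Cauchy's inequality bounds the result by $CM^2(\eta/\ell)^{1/2}+CM\eta$. Every point of $\mathcal T$ lies within distance $\ell$ of such a segment. By H\"older continuity,
\[
|\tilde v-G(s)|\le C\big(\ell^{1/2}+M^2(\eta/\ell)^{1/2}+M\eta\big)\qquad\hbox{in }\mathcal T.
\]
The choice $\ell=M^2\eta^{1/2}$ gives the bound $C\eta^{1/4}M$. For small $r$ this implies $M\le2\Phi(r)$, and the lemma follows. \qed

For a small $t_*>0$, define
\[
\G\doteq\{0<t<t_*,\ |y|<t^{1/2}\Phi(t)^2\},\qquad\G_0\doteq\{0<t<t_*/3,\ |y|\le t^{2/3}\Phi(t)^2\}.
\]
By Lemma \ref{profile} and H\"older continuity, in $\G$ we have $v=G(t)+o(\Phi(t))$, uniformly as $t\to0$. Hence, with $\Phi=\Phi(t)$,
\begin{equation}\label{coef}
\begin{gathered}
\vp=(1+o(1))\Phi,\qquad e^{i\psi}=e^{i\Psi(t)}+o(1),\qquad a'=(A+o(1))\Phi,\qquad b'=O(\Phi),\\
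a-1=\big(\tfrac A2+o(1)\big)\Phi^2,\qquad b-1=\big(\tfrac B2+o(1)\big)\Phi^2 .
\end{gathered}
\end{equation}
For $t_*$ small, the measures $\nu_i^t$ therefore vanish in $\G$. Moreover, $a-b$ has a fixed sign there, with $|a-b|\ge c\Phi^2$.

By a \emph{splay} or \emph{twist characteristic} we mean any solution of $\dot y=a-1$ or $\dot y=b-1$, respectively. These exist by Peano's theorem. If one of them starts in the region $|y|\le Kt\Phi(t)^2$, then for small times it remains in $|y|\le(K+C)t\Phi(t)^2$, hence in $\G_0$.

We next locate the energy of the atom. Adding the energy and momentum laws, we obtain (\ref{cons}) for the weight $\kappa_+(\lambda)\doteq|\lambda|+\sgn\lambda$. This weight equals $2+O(|v|^2)$ for forward waves and $O(|v|^2)$ for backward waves. By (\ref{cons}), the measure $\sum_i\kappa_+(\lambda_i)\mu_i^t$ agrees for a.e.\ $t$ with a weakly continuous family $U^t$.

We say that $t$ is a \emph{regular time} if this agreement holds at $t$, and $t$ is a Lebesgue point of the map $t\mapsto(\bn_t,\bn_x)\in L^2(\R)$. Almost every time is regular. The balance laws used below in $\G$ can be integrated between any two regular times.

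Fix a smooth nonincreasing function $\omega$, with $\omega=1$ on $[0,1]$ and $\omega=0$ on $[2,\infty[$.

\begin{lemma}\label{atom}
The number $U_*\doteq U^0(\{0\})$ is positive. For each fixed $K\ge1$, as $t\downarrow0$ through regular times,
\[
2\int_{\{y;\ (t,y)\in\G\}}(p_+^2+q_+^2)\,dy\le U_*+o(1),\qquad 2\int_{|y|\le2Kt\Phi(t)^2}(p_+^2+q_+^2)\,dy\ge U_*-\frac CK-o(1),
\]
where $C$ does not depend on $K$.
\end{lemma}

\pf Set $u_h(t)\doteq\int\omega(|y|/h)\,dU^t$. This is continuous in $t$, and $u_h(0)\to U_*$ as $h\to0$. On the support of the integrand, $|v|^2\le C(h+|t|)$. Up to an error $C(h+|t|)$, the number $u_h(t)$ is thus twice the integral of $\omega(|y|/h)$ against $\mu_1^t+\mu_2^t$. Letting $t\uparrow0$ and then $h\to0$, we get $U_*>0$ from Lemmas \ref{planar}(iii) and \ref{unique}. Letting $t\downarrow0$ and then $h\to0$, we get the upper bound.

For the lower bound take $h=Kt\Phi(t)^2$, with $Kt\le1$. By Lemma \ref{profile}, $|v|\le C\Phi(t)$ on $[0,t]\times\{|y|\le2h\}$. Since $|\kappa_+(\lambda_i)(\lambda_i-1)|=|\lambda_i^2-1|\le C|v|^2$, the law (\ref{cons}) gives
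\[|u_h(t)-u_h(0)|\le Ct\Phi(t)^2/h=C/K.\]
This proves the second inequality. \qed

A \emph{window} is an interval $I=[t_0,t_0+d]$ with $\Phi(t_0)^2\le d\le t_0$. We denote by $I^*$ the concentric interval of length $2d$. A \emph{tube} over $I$ is a set
\[
\Gamma=\{t\in I,\ y_-(t)\le y\le y_+(t)\}\subset\G_0,\qquad|\dot y_\pm(t)|\le(1+|A|+|B|)\Phi(t)^2 .
\]
When working in a window, we write $\Phi$ for $\Phi(t_0)$. Let $W(\Gamma)\doteq\max_I(y_+-y_-)$ be the width of the tube, and define $\vt(\Gamma)>0$ by
\begin{equation}\label{theta}
\vt(\Gamma)^2\doteq d+\frac{W(\Gamma)}{\Phi^2}\left(\frac{\eta(t_0)}d+\frac1{\Phi^2}\int_{I^*}|G'|^2\right).
\end{equation}
This quantity controls the density of backward waves, $Z\doteq p_-^2+q_-^2$.

\begin{lemma}\label{back}
Every tube satisfies $\iint_\Gamma Z\le C\Phi^4\vt(\Gamma)^2$.
\end{lemma}

\pf We may assume $W\doteq W(\Gamma)>0$. Extend $y_-$ by constants outside $I$, and put
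\[\theta(t,y)\doteq\min\{1,\ (y-y_-(t))_+/W\}.\]
Let $0\le\chi\le1$ be smooth, supported in $I^*$, equal to $1$ within distance $d/4$ of $I$, and such that $|\chi'|\le C/d$.

Call $\Omega$ the set where $s\in I^*$ and $0\le y-y_-(t)\le W$. On this set $|y|\le Ct_0^{2/3}\Phi^2\le d/4$, if $t_*$ is small. It follows that $\Gamma\subset\Omega\subset\G$, that $\chi(s)=1$ on $\Gamma$, and that $\Omega$ has duration at most $3d$. Moreover, $|v|\le C\Phi$ on the whole support of $\chi(s)\theta$, by Lemma \ref{profile} and H\"older continuity.

Use $\chi(s)\theta$ as test function in (\ref{cons}), with the weight $\kappa_-(\lambda)\doteq|\lambda|-\sgn\lambda$. We have
\[
\kappa_-(\lambda)D_\lambda(\chi\theta)=\sgn(\lambda)\left[\frac{\lambda^2-1}2\,\chi'\theta+\frac{(\lambda-1)(\lambda-1-\dot y_-)}W\,\chi\one_\Omega\right].
\]
The first term contributes at most $C\Phi^2\eta(t_0)/d$ in absolute value. In the second, the numerator is close to $4$ for backward waves and is $O(\Phi^4)$ for forward waves. By (\ref{ourdata}), the initial term in (\ref{cons}) is at most $C\int_{I^*}|G'|^2$. Therefore
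\[
\frac1W\iint_\Gamma Z\le C\left(\int_{I^*}|G'|^2+\frac{\Phi^2\eta(t_0)}d+\frac{\Phi^4d}W\right),
\]
as claimed. \qed

\section{Wave interactions and twist characteristics}

The next lemma is the counterpart of the interaction estimate and of the Lipschitz estimate for characteristics in \cite{BCZ}. Its constants remain bounded as $\Phi\to0$.

\begin{lemma}\label{twist}
Let $\Gamma$ be a tube over a window $I=[t_0,t_0+d]$, whose sides are twist characteristics. Then
\begin{equation}\label{width}
W(\Gamma)\le(1+C\sqrt d)\,\big(y_+(t_0)-y_-(t_0)\big).
\end{equation}
The function $S\doteq2kq_+q_--b_xq_+^2$ is integrable on $\Gamma$, and for $t\in I$
\begin{equation}\label{qbal}
(\one_\Gamma q_+^2)_t+(b\one_\Gamma q_+^2)_x=\one_\Gamma S .
\end{equation}
Moreover, every tube $\Gamma'\subset\Gamma$ over $I$ satisfies
\begin{equation}\label{Sbound}
\iint_{\Gamma'}|S|\le C\,\vt(\Gamma')\big(1+\vt(\Gamma)\big).
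\end{equation}
\end{lemma}

\pf {\bf 1.} Set $V\doteq\Phi^2p_+^2+Z$. Let $\rho\ge0$ be supported in $\Gamma$, with $\rho\in L^\infty_tL^2_x$ and $\rho_t+(b\rho)_x=\sigma\in L^1$. We claim that
\begin{equation}\label{inter}
\iint\rho V\le C\left(\operatorname*{ess\,sup}_{t\in I}\int\rho\,dx+\iint|\sigma|\right).
\end{equation}
Mollify in $x$ and put $\theta^\ve\doteq\int_{-\infty}^x\rho^\ve$. Then
\[
D_{\lambda_i}\theta^\ve=(\lambda_i-b)\rho^\ve+\big[b\rho^\ve-(b\rho)^\ve\big]+\int_{-\infty}^x\sigma^\ve .
\]
The bracket is bounded by $C\|b_x\|_{L^2([x-\ve,x+\ve])}\|\rho\|_{L^2}$. Its supremum in $x$ is thus bounded, and tends to zero for a.e.\ $t$.

Since the measures $\mu_i^t$ have bounded mass, we can use $\theta^\ve$, cut off to the time interval $I$, in (\ref{cons}). This bounds
\[
\left|\iint\rho^\ve\sum_i\kappa(\lambda_i)(\lambda_i-b)w_i^2\right|
\]
by the right hand side of (\ref{inter}), plus $o(1)$. The term containing $q_+^2$ vanishes identically. If $a<b$, take $\kappa=|\lambda|$: the sum is then $\le-cV$. If $a>b$, take $\kappa=\sgn\lambda$: the sum is then $\ge cV$. Fatou's lemma yields (\ref{inter}).

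\step2 By Lemma \ref{transport}(iii), we can take $\rho=\one_\Gamma$ and $\sigma=\one_\Gamma b_x$. Write $W=W(\Gamma)$. Since $|b_x|\le CV^{1/2}$, we have
\[
\iint_\Gamma|b_x|\le C(dW)^{1/2}\Big(\iint_\Gamma V\Big)^{1/2}.
\]
Hence (\ref{inter}) gives $\iint_\Gamma V\le CW$, and in turn $\iint_\Gamma|b_x|\le C\sqrt d\,W$. This last integral bounds the variation of $y_+-y_-$. As $d\le t_*$ is small, (\ref{width}) follows.

\step3 Let $F_N(q)\doteq q^2$ for $|q|\le N$, and $F_N(q)\doteq2N|q|-N^2$ otherwise. Then $|F_N'|\le2F_N^{1/2}$ and $0\le qF_N'-F_N\le F_N\le q^2$. By (\ref{qeq}) and Lemma \ref{transport}(ii), locally in $\G$ the function $F_N=F_N(q_+)$ satisfies
\begin{equation}\label{FN}
(F_N)_t+(bF_N)_x=S_N\doteq F_N'\,kq_--b_x(q_+F_N'-F_N).
\end{equation}
By (\ref{coef}), $|k|\le C(\Phi^{-1}|p_+|+\Phi|p_-|)\le C\Phi^{-2}V^{1/2}$. Therefore
\begin{equation}\label{SN}
|S_N|\le C(F_NV)^{1/2}\big(\Phi^{-2}Z^{1/2}+|q_+|\big).
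\end{equation}
Apply (\ref{inter}) to $\rho=\one_\Gamma F_N$, again using Lemma \ref{transport}(iii). Since $S_N\in L^1(\Gamma)$, the integral $J_N\doteq\iint_\Gamma F_NV$ is finite, and $J_N\le C(1+\iint_\Gamma|S_N|)$. On the other hand, (\ref{SN}) and Lemma \ref{back} give
\[\iint_{\Gamma'}|S_N|\le CJ_N^{1/2}\vt(\Gamma').\]
Choosing $\Gamma'=\Gamma$, we deduce $J_N^{1/2}\le C(1+\vt(\Gamma))$. By monotone convergence, $q_+^2V$ is integrable on $\Gamma$. Then $S_N\to S$ in $L^1(\Gamma)$, by (\ref{SN}) and dominated convergence. This proves (\ref{qbal}) and (\ref{Sbound}). \qed

Since (\ref{FN}) holds across the endpoints of windows, the limiting balance law also holds over any finite union of consecutive windows. We use this to show that thin intervals cannot contain a definite amount of twist energy.

\begin{lemma}\label{thin}
Let $\tau_m=o_m+\delta_m$ be regular times, where one of the following holds for all large $m$:
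\begin{itemize}
\item[(a)] $o_m=r_m^4$, and $\delta_m$ is comparable to $r_m^4$;
\item[(b)] $o_m=r_m/2+r_m^3$, and $\delta_m$ is comparable to $r_m^2$.
\end{itemize}
Let $J_m\subset\{|y|\le K\tau_m\Phi_m^2\}$ be intervals of length at most $K\delta_m\Phi_m^2$, for a fixed $K$. Then
\[\lim_{m\to\infty}\int_{J_m}q_+^2(\tau_m,y)\,dy=0.\]
\end{lemma}

\pf {\bf 1.} Fix a small regular time $\tau>0$. For large $m$, draw two ordered twist characteristics from the endpoints of $J_m$ at time $\tau_m$. They stay in $\G_0$ up to time $2\tau$. Call $J_m(t)$ the interval between them. Cover $[\tau_m,\tau]$ by the windows
\[
I_j\doteq[o_m+d_j,\ o_m+2d_j],\qquad d_j\doteq2^j\delta_m,\qquad j=0,1,\dots,
\]
stopping as soon as $\tau$ is covered. Let $\Gamma_j$ be the corresponding tubes. Since $\sum_j\sqrt{d_j}\le C\sqrt\tau$, for small $\tau$ the estimate (\ref{width}) gives $W(\Gamma_j)\le2|J_m|$ for all $j$.

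\step2 Recall that $\Phi$ is nondecreasing and $|G'|^2=\Phi'^2+\Phi^2\Psi'^2$. By (\ref{theta}),
\[
\vt(\Gamma_j)^2\le d_j+CK2^{-j}\left(\eta(o_m+d_j)+d_j\int_{I_j^*}\frac{\Phi'^2}{\Phi^2}\right)+CK\delta_m\int_{I_j^*}\Psi'^2 .
\]
The expression in parentheses is bounded, by (\ref{Phi}). For fixed $j$ it tends to zero as $m\to\infty$, because eventually $I_j^*\subset[r_m^4,r_m]$, where $\Phi$ is constant. By dominated convergence, the sum over $j$ of the square roots of the middle terms tends to zero.

The last term involves only turns that come after $o_m$. These have index $n\le m$ in case (a), and $n\le m-1$ in case (b). The $n$-th turn meets a bounded number of intervals $I_j^*$, and contributes $Cr_n^{-3}$ to the integral of $\Psi'^2$. In both cases $\sum_n(\delta_m/r_n^3)^{1/2}\to0$. Consequently,
\[
\limsup_{m\to\infty}\sum_j\vt(\Gamma_j)\le C\sqrt\tau .
\]

\step3 By (\ref{qbal}) and (\ref{Sbound}),
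\[
\limsup_{m\to\infty}\int_{J_m}q_+^2(\tau_m,y)\,dy\le\limsup_{m\to\infty}\int_{J_m(\tau)}q_+^2(\tau,y)\,dy+C\sqrt\tau .
\]
The first term on the right is zero, since $q_+(\tau,\cdot)\in L^2$ and $|J_m(\tau)|\le2|J_m|\to0$. As $\tau$ can be taken arbitrarily small, the lemma is proved. \qed

\section{Nonexistence of conservative solutions}

We now show that the solution assumed in Section 3 cannot exist. By case (a) of Lemma~\ref{thin}, the energy of the atom is initially carried by splay waves. We follow these waves through the $m$-th turn and contradict case (b).

Throughout, $r\doteq r_m$ and $\Phi\doteq\Phi_m=r^4$. We shall fix a large constant $K$ and a small constant $\epsilon$. The symbols $o(\cdot)$ refer to $m\to\infty$ with $K,\epsilon$ fixed, and the constants $C$ do not depend on $K,\epsilon$ once $m$ is large. Choose regular times
\[
\tau\in[2r^4,3r^4],\qquad\tau_-\in\tfrac r2-[\epsilon r^2,2\epsilon r^2],\qquad\tau_+\in\tfrac r2+r^3+[\epsilon r^2,2\epsilon r^2].
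\]

\step1 By Lemma \ref{atom} and Lemma \ref{thin}(a),
\begin{equation}\label{start}
2\int_{|y|\le6Kr^4\Phi^2}p_+^2(\tau,y)\,dy\ge U_*-\frac CK-o(1).
\end{equation}
Let $y_c(t)$, $t\in[\tau,\tau_-]$, be a splay characteristic with $y_c(\tau)=0$. By (\ref{coef}) and H\"older continuity, there is $C_1\ge1$ such that
\[|a(t,y)-a(t,y_c)|\le C_1\Phi|y-y_c|^{1/2}\qquad\hbox{in }\G.\]
Define
\[
L(t)\doteq\Phi^2\big(\sqrt{6K}\,r^2+C_1t\big)^2,\qquad\theta(t,y)\doteq\omega\left(\frac{|y-y_c(t)|}{L(t)}\right).
\]
Then $\theta(\tau,\cdot)=1$ on the interval in (\ref{start}). Since $\dot L=2C_1\Phi L^{1/2}$, the cutoff expands faster than splay waves can leave it. More precisely, $0\le D_a\theta\le C\dot L/L$, and therefore
\begin{equation}\label{Dtheta}
\int_\tau^{\tau_-}\!\!\int D_a\theta\le CL(\tau_-)\le C\Phi^2r^2 .
\end{equation}

\step2 We estimate the other waves on the support of $\theta$. The function $G$ is constant on $[r^4,r/2]$. Divide $[\tau,\tau_-]$ into windows $I$, so that the length $d$ of each lies between $1/4$ and $1$ times its distance from $\{r^4,r/2\}$. There is a bounded number of windows of each dyadic size, hence $O(|\log r|)$ in all, and $G'=0$ on every $I^*$.

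Let $\Gamma_I$ be the tube $\{|y-y_c|\le2L\}$ over $I$. If $I$ meets $[0,r/4]$, then $d\ge r^4/4$ and $W(\Gamma_I)\le C\Phi^2(Kr^4+d^2)$. Otherwise $d\ge\epsilon r^2/4$. In all cases $W(\Gamma_I)\le C\Phi^2r^2$. Summing geometric series, we obtain
\begin{equation}\label{sumtheta}
\sum_I\vt(\Gamma_I)\le C\Big(\sqrt r+\sqrt{K\eta(r)}+\sqrt{\eta(r)/\epsilon}\Big)=o(1).
\end{equation}
Each $\Gamma_I$ lies inside a tube $\widehat\Gamma_I$ bounded by twist characteristics, of width at most $W(\Gamma_I)+C\Phi^2d$. Thus $\vt(\widehat\Gamma_I)^2\le\vt(\Gamma_I)^2+C\eta(r)\le1$. By Lemmas \ref{back} and \ref{twist},
\begin{equation}\label{small}
\iint_{\Gamma_I}Z\le C\Phi^4\vt(\Gamma_I)^2,\qquad\iint_{\Gamma_I}|S|\le C\vt(\Gamma_I),\qquad\iint_{\widehat\Gamma_I}|S|\le C .
\end{equation}
Finally, test the law (\ref{qbal}) for $\widehat\Gamma_I$ with the function $(y-y_c(t))/W(\Gamma_I)$, truncated to the range $[-1,1]$. By (\ref{coef}), $b(t,y)-a(t,y_c(t))$ has a fixed sign and modulus at least $c\Phi^2$. Hence
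\begin{equation}\label{cross}
\iint_{\Gamma_I}q_+^2\le C\,\frac{W(\Gamma_I)}{\Phi^2}\le Cr^2 .
\end{equation}

\step3 We claim that the splay energy stays in the tube. Test (\ref{cons}) with $\theta$, using the weight $\kappa_+$, and subtract twice the balance law for $q_+^2$. For regular times $t\in[\tau,\tau_-]$ this gives
\begin{align*}
\left[2\int\theta p_+^2\,dy\right]_\tau^t=\ &\int_\tau^t\!\!\int\Big((a+1)p_+^2D_a\theta+(b-1)q_+^2D_b\theta-2\theta S\Big)\\
&+\int_\tau^t\!\!\int\Big((a-1)p_-^2D_{-a}\theta+(b-1)q_-^2D_{-b}\theta\Big)+O(\Phi^2).
\end{align*}
We have $L\ge\Phi^2r^4$, $|D_b\theta|\le C\Phi^2/L$ and $|\nabla\theta|\le C/L$. The term containing $q_+^2$ is thus $O(r^4)$, and the last integral is at most $Cr^{-4}\sum_I\iint_{\Gamma_I}Z$. By (\ref{sumtheta}) and (\ref{small}), every term on the right except the first is $o(1)$, uniformly in $t$. The first term is nonnegative.

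Now use (\ref{start}) and the upper bound in Lemma \ref{atom}. For $K$ large, and then $m$ large, we obtain
\begin{equation}\label{keep}
\int\theta p_+^2\,dy\ge\frac{U_*}4\quad\hbox{for a.e. }t\in[\tau,\tau_-],\qquad\qquad\int_\tau^{\tau_-}\!\!\int p_+^2D_a\theta\le\frac CK .
\end{equation}

\step4 Next we show that the splay wave acquires a nonzero mean. Test (\ref{peq}) with $\theta$ on $[\tau,\tau_-]$. By (\ref{coef}) and (\ref{keep}), the term $a'p_+^2/(2\sqrt a)$ contributes, in absolute value, at least
\[(1-o(1))\,\frac{|A|U_*}{16}\,\Phi r .\]
The other terms are smaller. The initial term is at most $CL(\tau)^{1/2}=o(\Phi r)$. By (\ref{Dtheta}), (\ref{keep}) and Cauchy's inequality,
\[\iint|p_+|D_a\theta\le CK^{-1/2}\Phi r .\]
By (\ref{sumtheta})--(\ref{cross}), the remaining sources contribute at most
\[
C\sum_I\iint_{\Gamma_I}\Big(\Phi(q_+^2+Z)+\Phi^{-1}|q_+|Z^{1/2}\Big)\le C\Big(\Phi r^2|\log r|+\Phi^5+\Phi r\sum_I\vt(\Gamma_I)\Big)=o(\Phi r).
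\]
We now fix $K$ sufficiently large. Setting $\theta_0(y)\doteq\theta(\tau_-,y)$ and $c_1\doteq|A|U_*/32$, for all large $m$ we have
\begin{equation}\label{mean}
\left|\int\theta_0\,p_+(\tau_-,y)\,dy\right|\ge c_1\Phi r .
\end{equation}

\step5 To cross the turn we use the coordinate $v$. By (\ref{veq}),
\[(\partial_t+\partial_x)(v_x-P)=\partial_x(H_0-H_1)-H_2 .\]
The length $L(\tau_-)$ is comparable to $\Phi^2r^2$. Hence $\|\theta_0\|_{L^2}\le C\Phi r$ and $\|\theta_0'\|_{L^2}\le C/(\Phi r)$. Since $\tau_+-\tau_-\le5\epsilon r^2$, it follows that
\begin{equation}\label{sudden}
\left|\left[\int\theta_0\,(v_x-P)\,dy\right]_{\tau_-}^{\tau_+}\right|\le C\epsilon r^2\left(\frac{\Phi^2}{\Phi r}+\Phi\right)\le C\epsilon\,\Phi r .
\end{equation}
On the other hand, the definitions of $p_+$ and $q_+$ give
\[v_x-P=2(p_++iq_+)e^{i\psi}+O(\Phi^2|\nabla v|).\]
Let $\Psi_0\doteq\Psi(\tau_-)$. By (\ref{coef}), on the support of $\theta_0$ the factor $e^{i(\psi-\Psi_0)}$ equals $1+o(1)$ at time $\tau_-$, and $i+o(1)$ at time $\tau_+$. Multiplying the increment in (\ref{sudden}) by $e^{-i\Psi_0}$ and taking the real part, we find
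\[
\left|\int\theta_0\,q_+(\tau_+,y)\,dy+\int\theta_0\,p_+(\tau_-,y)\,dy\right|\le\big(C\epsilon+o(1)\big)\Phi r .
\]
Fix $\epsilon$ so small that $C\epsilon<c_1/4$. By (\ref{mean}) and Cauchy's inequality, for all large $m$,
\[
\int_{\operatorname{supp}\theta_0}q_+^2(\tau_+,y)\,dy\ \ge\ \frac{(c_1\Phi r/2)^2}{\|\theta_0\|_{L^2}^2}\ \ge\ c\ >\ 0 .
\]
But the support of $\theta_0$ lies in an interval of length at most $C\Phi^2r^2$, contained in $\{|y|\le Cr\Phi^2\}$. This contradicts Lemma \ref{thin}(b). We have proved the following statement.

\medskip\noindent{\bf (N)} \emph{If data of finite energy satisfy (\ref{ourdata}) at time $-T$, then no conservative solution with these data extends beyond time $0$.}

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Extend the data (\ref{ourdata}) by reflecting the part on $[-2T,T]$ across $x=-2T$, and the part on $[T,T+2r_1]$ across $x=T+2r_1$. At both new endpoints the director equals $\be$, so we can continue with the constant state $(\be,0)$. The resulting $\bn^0$ is Lipschitz continuous and $\bn^1$ is bounded. The data are constant outside an interval of length $6T+4r_1$, and have energy at most $C(\varrho+r_1)$, where $C$ depends only on $A,B$. Choose $\varrho,T,r_1$ small, shift the initial time to zero, and apply (N). \qed

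\noindent{\bf Proof of Theorem \ref{dense}.}
By the symmetry $\bn\mapsto-\bn$, we can assume $\bn^0(x_0)=\be$. Given $\ve>0$, translate by $\ve$ the part of the data to the right of $x_0$. Divide the resulting gap into consecutive intervals of lengths $2^{-j}\ve$, $j\ge1$. In the $j$-th interval, insert the data just constructed, with $2^{-j}\ve$ in place of $\ve$.

The inserted pieces have total energy less than $\ve$, and their oscillations tend to zero. The new data therefore satisfy (\ref{data}), and they converge to the original ones as $\ve\to0$. Statement (N) applies to each piece, since it puts no condition on the rest of the data other than finite energy. Hence a conservative solution cannot exist beyond time $2^{-j}\ve$, for any $j$. \qed

\begin{thebibliography}{99}
\bibitem{AH} G.~Al\`\i\ and J.~K.~Hunter, Orientation waves in a director field with rotational inertia, \emph{Kinet. Relat. Models} {\bf 2} (2009), 1--37.
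\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Unique conservative solutions to a variational wave equation, \emph{Arch. Ration. Mech. Anal.} {\bf 217} (2015), 1069--1101; arXiv:1411.2012.
\bibitem{BZ} A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation, \emph{Comm. Math. Phys.} {\bf 266} (2006), 471--497.
\bibitem{CCD} H.~Cai, G.~Chen and Y.~Du, Uniqueness and regularity of conservative solution to a wave system modeling nematic liquid crystal, \emph{J. Math. Pures Appl.} {\bf 117} (2018), 185--220.
\bibitem{CCS} H.~Cai, G.~Chen and Y.~Shen, Lipschitz optimal transport metric for a wave system modeling nematic liquid crystals, arXiv:2304.11535.
\bibitem{CZZ} G.~Chen, P.~Zhang and Y.~Zheng, Energy conservative solutions to a nonlinear wave system of nematic liquid crystals, \emph{Commun. Pure Appl. Anal.} {\bf 12} (2013), 1445--1468.
\bibitem{D79} C.~M.~Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} {\bf 70} (1979), 167--179.
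\bibitem{D11} C.~M.~Dafermos, Generalized characteristics and the Hunter--Saxton equation, \emph{J. Hyperbolic Differ. Equ.} {\bf 8} (2011), 159--168.
\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} {\bf 98} (1989), 511--547.
\bibitem{GHZ} R.~T.~Glassey, J.~K.~Hunter and Y.~Zheng, Singularities of a variational wave equation, \emph{J. Differential Equations} {\bf 129} (1996), 49--78.
\bibitem{HR} H.~Holden and X.~Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, \emph{Arch. Ration. Mech. Anal.} {\bf 201} (2011), 871--964.
\bibitem{HS} J.~K.~Hunter and R.~Saxton, Dynamics of director fields, \emph{SIAM J. Appl. Math.} {\bf 51} (1991), 1498--1521.
\bibitem{ZZ10} P.~Zhang and Y.~Zheng, Conservative solutions to a system of variational wave equations of nematic liquid crystals, \emph{Arch. Ration. Mech. Anal.} {\bf 195} (2010), 701--727.
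\bibitem{ZZ12} P.~Zhang and Y.~Zheng, Energy conservative solutions to a one-dimensional full variational wave system, \emph{Comm. Pure Appl. Math.} {\bf 65} (2012), 683--726.
\end{thebibliography}

\end{document}
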